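\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enp}{\hfill $\Box$ \par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On Explicit Constructions \\ of Good Homological Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n$-dimensional simplicial complex on $N$ vertices with $K\binom{N}{n}$ top faces. The homology $H_n(X;\FF_2)$ is a linear code of rate at least $1-1/K$. Random complexes show that for $n \geq 2$ this code can have linear distance, and Meshulam and Zerbib asked for explicit complexes with this property. We construct such complexes for every $n \geq 2$, every $K$ and all large $N$. The construction is strongly explicit, and the lower bound on the size of cycles holds for arbitrary coefficients. For $n \geq 3$ we obtain distance $c_n(N/K)^n$, which is optimal up to the value of $c_n$. We also construct, in every dimension $n \geq 2$, complexes of bounded degree whose homological codes have rate arbitrarily close to $1$, linear distance and a linear time decoder.
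\end{abstract}

\section{Introduction}
\label{s:intro}

Let $X$ be a finite $n$-dimensional simplicial complex. Write $X(i)$ for the set of its $i$-simplices and $f_i(X)$ for their number. The members of $X(n)$ and $X(n-1)$ will be called {\it facets} and {\it ridges}. The {\it homological code} of $X$ is the subspace $H_n(X;\FF_2) \subset \FF_2^{X(n)}$. Its rate is $\dim H_n(X;\FF_2)/f_n(X)$, and its distance is
$$\dist(X)=\min\{|\supp(z)| : 0 \neq z \in H_n(X;\FF_2)\}.$$
A family of such codes is {\it good} if the rate and $\dist(X)/f_n(X)$ are both bounded away from zero. For graphs, positive rate forces logarithmic distance \cite{AHL}. In higher dimensions good homological codes exist, as follows from Theorem 4.1 in \cite{ALLM} (see also \cite{DGK,M}). Let $\Delta_{N-1}^{(i)}$ be the complete $i$-dimensional complex on $[N]=\{1,\ldots,N\}$.

\begin{theorem}[Aronshtam-Linial-\L uczak-Meshulam]
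\label{t:allm}
For all integers $n \geq 2$ and $K \geq 1$ there is a $\lambda>0$ with the following property. If $N$ is large, then some $X \subset \Delta_{N-1}^{(n)}$ satisfies $f_n(X)=K\binom{N}{n}$ and $\dist(X) \geq \lambda \binom{N}{n}$.
\end{theorem}

\noindent
These codes have rate at least $1-1/K$, since there are at most $\binom{N}{n}$ ridges. Dotterrer, Guth and Kahle \cite{DGK} treated denser $2$-complexes. They showed that with $N^{2+\alpha}$ triangles, $0<\alpha<1/2$, the largest possible distance is $N^{2-2\alpha+o(1)}$. Both existence proofs are probabilistic. Meshulam and Zerbib \cite{MZ} determined the distance of the Lusztig-Dupont homology of the spherical building of a finite general linear group. They noted that neither these twisted codes nor the untwisted one are good, and asked for explicit complexes with the parameters of Theorem \ref{t:allm}.

In this paper we answer their question in all dimensions. We begin with two definitions. A ridge is {\it free} for a set $S \subset X(n)$ if it lies in exactly one member of $S$. As in \cite{ALLM}, a nonempty set without free ridges is a {\it core}. Let $\kappa(X)$ be the minimal size of a core. The support of a nonzero $n$-cycle is a core. This is true for coefficients in any abelian group, and in any local system whose connecting maps are injective. In particular $\dist(X) \geq \kappa(X)$. A family of complexes is {\it strongly explicit} if a deterministic algorithm, given the index of a complex and one of its ridges, lists the facets containing that ridge in time polylogarithmic in the number of vertices.

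\begin{theorem}
\label{t:main}
For all integers $n \geq 2$ and $K \geq 1$ there are a $\lambda=\lambda(n,K)>0$ and a strongly explicit family of complexes $\Delta_{N-1}^{(n-1)} \subset X_N \subset \Delta_{N-1}^{(n)}$, defined for all sufficiently large $N$, such that
$$f_n(X_N)=K\binom{N}{n} \qquad \text{and} \qquad \dist(X_N) \geq \kappa(X_N) \geq \lambda \binom{N}{n}.$$
\end{theorem}

\noindent
For $n \geq 3$, a second construction gives the best possible dependence on $K$.

\begin{theorem}
\label{t:opt}
Let $n \geq 3$. There is a $c_n>0$ such that for every $K$, the family in Theorem \ref{t:main} can be chosen to satisfy
$$\kappa(X_N) \geq c_n \left(\frac{N}{K}\right)^n.$$
On the other hand, if $N>nK$, then every $X \subset \Delta_{N-1}^{(n)}$ with $f_n(X)=K\binom{N}{n}$ satisfies $\dist(X) \leq \frac{1}{n!}\left(\frac{N}{K}\right)^n+1$.
\end{theorem}

\noindent
Theorem \ref{t:main} is derived from a construction of bounded degree. The {\it degree} of a vertex is the number of its neighbors. A pure $n$-complex is {\it $k$-regular} if each ridge lies in exactly $k$ facets, in which case its code has rate at least $1-\frac{n+1}{k}$. It is {\it balanced} if its vertices are divided into $n+1$ classes, and each facet meets every class.

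\begin{theorem}
\label{t:bdd}
For all $n \geq 2$ and $k \geq 2$ there are a $\mu>0$ and a strongly explicit sequence $\{Y_s\}$ of balanced $k$-regular $n$-complexes of bounded degree, with $f_n(Y_s) \rightarrow \infty$, such that:
\begin{itemize}
\item[(i)] Every $S \subset Y_s(n)$ with $|S| \leq \mu f_n(Y_s)$ has at least $\mu|S|$ free ridges.
\item[(ii)] Any $\mu f_n(Y_s)$ errors in the code $H_n(Y_s;\FF_2)$ can be corrected in time $O(f_n(Y_s))$.
\end{itemize}
\end{theorem}

\noindent
Part (i) says that the facet-ridge incidence graph is a unique-neighbor expander. Explicit unique-neighbor expanders were first found by Alon and Capalbo \cite{AC}. Constructions with arbitrarily unbalanced sides and sufficiently large left degree appear in \cite{CRVW,AD,Go,HLMRZ}. Here the left degree is $n+1$ however large $k$ is, and the graph has to be the incidence graph of a simplicial complex. Like these works and the expander codes of Sipser and Spielman \cite{SS}, we combine an infinite family of spectral expanders with finitely many objects of bounded size, which can be found by exhaustive search. The main difficulty is in dimension two. There the vertex links are graphs, so the local codes have only logarithmic distance, which is far too small for the argument of \cite{SS}.

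\medskip
The sections are arranged as follows. Section \ref{s:group} describes the group actions used in both constructions. Theorem \ref{t:bdd} is proved in Section \ref{s:bdd}. In Section \ref{s:simplex} we show how to identify vertices without changing the code, and deduce Theorem \ref{t:main}. Theorem \ref{t:opt} is proved in Section \ref{s:opt}, by counting cores with a moment inequality of Adamczak and Lata\l a. Section \ref{s:conc} lists some questions that remain open.

\section{Orbits of Unipotent Groups}
\label{s:group}

The groups below are a variant of those used by Kaufman and Oppenheim \cite{KO} to construct high dimensional expanders. Fix integers $m>n \geq 2$ and $r \geq 2$, and a prime $q \geq 4m^2$. For distinct $i,j \in [m]$ let $e_{ij}$ be the usual $m \times m$ matrix unit. Put $E_{ij}=e_{ij}$ if $i<j$, and $E_{ij}=te_{ij}$ if $i>j$. Reading indices modulo $m$, let
$$G_i=\{1+\alpha E_{i,i+1}:\alpha \in \FF_q\}, \qquad \Gamma=\langle G_1,\ldots,G_m \rangle \subset SL_m(\FF_q[t]).$$
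For $I \subset [m]$ let $H_I=\langle G_i : i \notin I \rangle$, and write $H_i=H_{\{i\}}$. If $I \neq \emptyset$, then $H_I$ is the finite group of all matrices $1+\sum \alpha_{ij}E_{ij}$ with $\alpha_{ij} \in \FF_q$, where the sum is over the pairs $i \neq j$ whose cyclic interval $\{i,i+1,\ldots,j-1\}$ avoids $I$. Hence $H_I \cap H_J=H_{I \cup J}$.

Let $\Gamma_0$ be the reduction of $\Gamma$ modulo $t^r$. It is a $q$-group, because $\Gamma$ is unitriangular modulo $t$. For $s \geq 1$ let $R_s=\FF_q[t]/((t-1)^s)$, and let $\Omega_s$ be the set of $n \times m$ matrices over $R_s$ that have rank $n$ modulo $t-1$. Then
\begin{equation}
\label{e:omega}
|\Omega_s|=q^{smn}\prod_{i=m-n+1}^{m}(1-q^{-i}) \geq \frac{1}{2}\,q^{smn}.
\end{equation}
Let $\Omega_0$ be a single point. The group $\Gamma$ acts on $V_s=\Gamma_0 \times \Omega_s$ by right multiplication in both coordinates.

\begin{claim}
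\label{c:orbits}
(i) If $I,J \neq \emptyset$, then $H_I$ acts freely on $V_s$, each of its orbits projects bijectively onto a coset in $\Gamma_0$, and $vH_I \cap vH_J=vH_{I \cup J}$ for all $v \in V_s$.
\\
(ii) $\Gamma$ acts transitively on $V_s$.
\end{claim}

\noindent
{\bf Proof.} The matrices in $\bigcup_{I \neq \emptyset} H_I$ have entries of degree at most $1$. This union therefore maps injectively to $\Gamma_0$, which gives (i).

For (ii), assign to $t^aE_{ij}$ the length $am+((j-i) \bmod m)$. Since $m \geq 3$, an integer greater than $1$ and not divisible by $m$ is a sum of two positive integers not divisible by $m$. By induction on the length, the relation $[1+xe_{il},1+ye_{lj}]=1+xye_{ij}$ for distinct $i,j,l$ shows that $\Gamma$ contains every $1+\alpha t^aE_{ij}$. As $t$ is a unit of the local ring $R_s$, it follows that $\Gamma$ maps onto the perfect group $SL_m(R_s)$. The image of $\ker(\Gamma \rightarrow \Gamma_0)$ is a normal subgroup whose index is a power of $q$, so it is all of $SL_m(R_s)$. Finally, $SL_m(R_s)$ is transitive on $\Omega_s$ because $n<m$.
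\enp

Let $P_I$ be the orthogonal projection of $L^2(V_s)$ onto the $H_I$-invariant functions. By Claim \ref{c:orbits}(ii), $P_{\emptyset}$ is the projection onto the constants. Estimates of the following kind are well known (see \cite{DJ,EJ,DD}). We include a proof of the version that we need.

\begin{proposition}
\label{p:angle}
For all $I,J \subset [m]$ and all $s \geq 0$,
$$\|P_IP_J-P_{I \cap J}\| \leq 3m^{3/2}q^{-1/2}.$$
\end{proposition}

\noindent
{\bf Proof.} Let $\theta=q^{-1/2}$, let $p_i$ be the projection onto the $G_i$-invariant functions, and let $\bar p_i=1-p_i$. For $i \neq j$, the groups $G_i$ and $G_j$ either commute or generate a Heisenberg group of order $q^3$. In an irreducible representation of the latter of dimension greater than $1$, the operators $p_i,p_j$ are projections onto two lines whose angle has cosine $\theta$. Thus in all cases $\|p_ip_j-p_jp_i\| \leq 2\theta$, and the spectrum of $\bar p_i+\bar p_j$ lies in $\{0\} \cup [1-\theta,2]$. The second fact gives
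$$\bar p_i\bar p_j+\bar p_j\bar p_i \geq -\theta(\bar p_i+\bar p_j).$$
Summing over pairs, we find that $\Sigma=\sum_{i \notin I \cap J} \bar p_i$ satisfies $\Sigma^2 \geq (1-m\theta)\Sigma \geq \Sigma/2$. The kernel of $\Sigma$ is the image of $P_{I \cap J}$, so $\Sigma \geq 1/2$ on its orthogonal complement $W$.

It suffices to bound $|\langle \phi,\psi \rangle|$ for unit vectors $\phi,\psi \in W$ that are invariant under $H_I$ and $H_J$ respectively. Let $\phi'=\big(\prod_{i \in I \setminus J}p_i\big)\phi \in W$, with the product taken in any order. Then $\langle \phi,\psi \rangle=\langle \phi',\psi \rangle$. If $j \notin I \cap J$, then either $p_j$ occurs in the product or $\bar p_j\phi=0$. Commuting $\bar p_j$ through the product gives $\|\bar p_j\phi'\| \leq 2m\theta$ in both cases. Hence $\|\phi'\|^2 \leq 2\langle \Sigma\phi',\phi' \rangle \leq 8m^3\theta^2$.
\enp

\subsection{Towers}
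\label{sub:towers}

Let $Y$ be a finite pure $n$-complex. A sequence $\{Y_s\}_{s \geq 1}$ of pure $n$-complexes with vertex sets $Y(0) \times \Omega_s$ is a {\it tower} over $Y$ if the following conditions hold.
\begin{itemize}
\item Each facet of $Y_s$ projects onto a facet of $Y$, and each facet of $Y$ has $|\Omega_s|$ lifts.
\item There are elements $\gamma_{xy} \in \Gamma$, independent of $s$, such that $\omega'=\omega\gamma_{xy}$ whenever $(x,\omega)$ and $(y,\omega')$ are adjacent in $Y_s$.
\end{itemize}
Put $\gamma_{xx}=1$. For any $x \in \sigma \in Y$, the lifts of $\sigma$ are then exactly the sets
\begin{equation}
\label{e:lifts}
\{(y,\omega\gamma_{xy}) : y \in \sigma\}, \qquad \omega \in \Omega_s.
\end{equation}
In particular, the link of a nonempty simplex of $Y_s$ is isomorphic to the link of its image in $Y$.

The vertices of our towers will be labelled orbits. For each $I \neq \emptyset$, choose a representative in every coset of $H_I$ in $\Gamma_0$. Let $O \subset V_s$ be an $H_I$-orbit, and let $\bar O$ be its image in $\Gamma_0$. Exactly one element of $O$ lies over the representative of $\bar O$. Denote its second coordinate by $\omega(O)$. Then $O \mapsto (\bar O,\omega(O))$ identifies $V_s/H_I$ with $(\Gamma_0/H_I) \times \Omega_s$.

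\begin{claim}
\label{c:tower}
If an $H_I$-orbit $O$ meets an $H_J$-orbit $O'$, then $\omega(O')=\omega(O)\gamma$, where $\gamma \in \Gamma$ depends only on $I,J,\bar O$ and $\bar O'$.
\end{claim}

\noindent
{\bf Proof.} Fix $g \in \bar O \cap \bar O'$, and write the two representatives as $gh$ and $gh'$ with $h \in H_I$, $h' \in H_J$. By Claim \ref{c:orbits}(i), $O \cap O'$ projects onto $\bar O \cap \bar O'$, so it contains an element $(g,\omega)$. Then $\omega(O)=\omega h$ and $\omega(O')=\omega h'$, and we take $\gamma=h^{-1}h'$.
\enp

\section{Complexes of Bounded Degree}
\label{s:bdd}

In this section we prove Theorem \ref{t:bdd}, by induction on $n$ with $k$ fixed. The complex $Y_s$ will have two distinguished classes of vertices, all of whose links are copies of one complex $L$. We define thin sets of vertices of $L$, and show that they cannot carry a core. We then arrange that a small set of facets of $Y_s$ is thin at most of its distinguished vertices.

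\subsection{The Link}

For some $d \geq 2$ there are balanced $k$-regular $(n-1)$-complexes $L$ with all degrees at most $d$ and with $\kappa(L)$ arbitrarily large. For $n=2$, take the bipartite double covers of $k$-regular graphs of large girth \cite{ES}. For $n>2$, use the induction hypothesis. Let
$$\rho=5d^3, \qquad m=\max\{d^{2\rho+3},\,n+1\}.$$
It is essential that $m$ is fixed before $L$ is chosen.

Given $L$, let $B$ be one of its vertex classes and let $C$ be the union of the others. Greedily choose a coloring $\chi:C \rightarrow [m]$ in which distinct vertices at distance at most $2\rho+2$ in $L$ have different colors. The {\it type} of $b \in B$ is the nonempty set
$$I(b)=\{\chi(c) : c \text{ is a neighbor of } b\} \subset [m].$$
A family $\cf$ of nonempty subsets of $[m]$ is {\it intersecting} if no two of its members are disjoint. A set $B' \subset B$ is {\it thin} if there is an intersecting family $\cf$ such that $I(b) \in \cf$ for all but at most $2^{m+5}$ of the vertices $b \in B'$. Subsets of thin sets are thin. For a set $S$ of facets of $L$, let $B(S)$ be the set of vertices of $B$ that lie in members of $S$.

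\begin{claim}
\label{c:thin}
If $\kappa(L)$ is sufficiently large and $S$ is a core of $L$, then $B(S)$ is not a union of two thin sets.
\end{claim}

\noindent
{\bf Proof.} Suppose that it is, with intersecting families $\cf_1,\cf_2$ and at most $2^{m+6}$ exceptional vertices in all. Let $G$ be the graph of the complex generated by $S$. Passing to a component, we may assume that $G$ is connected. It has degrees at most $d$, and at least $\kappa(L)/d^n$ vertices. So if $\kappa(L)$ is large, then $G$ has more than $\rho$ vertices, and it has a vertex $x$ at distance greater than $\rho$ from every exceptional vertex.

The ball of radius $\rho-1$ around $x$ in $G$ has at least $\rho$ vertices, each of which is equal or adjacent in $G$ to a vertex of $B(S)$. The ball of radius $\rho$ therefore contains at least $\rho/(d+1)>2d^2$ vertices of $B(S)$. More than $d^2$ of them have their types in the same $\cf_i$. Any two of these have neighbors $c,c'$ in $L$ of the same color. The distance between $c$ and $c'$ is at most $2\rho+2$, so $c=c'$. This is a contradiction, since at most $d^2$ vertices share a neighbor with a given vertex.
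\enp

\noindent
Fix such an $L$, let $\ell=|B|$, and identify $B$ with the group $\ZZ_{\ell}$.

\subsection{The Permutations}

Let
$$\eta=\frac{1}{20\ell^2}, \qquad \eps=\frac{\eta^2}{16 \cdot 4^m}.$$
We use the setting of Section \ref{s:group} with $r=2$, and with $q$ so large that the bound in Proposition \ref{p:angle} is at most $\eps$.

\begin{claim}
\label{c:perm}
Every finite set $Z$ has permutations $\pi_1,\ldots,\pi_{\ell}$ with the following property. If $U \subset Z$ and $|U| \leq \eta|Z|$, then at most $2|U|$ pairs $(x,j)$ satisfy $x \in U$ and $\pi_j(x) \in U$.
\end{claim}

\noindent
{\bf Proof.} Choose the permutations independently at random. The probability that the property fails for some set of size $u$, where $1 \leq u \leq \eta|Z|$, is at most
$$\binom{|Z|}{u}\binom{\ell u}{2u}\left(\frac{u}{|Z|}\right)^{2u} \leq \left(\frac{e^3\ell^2u}{4|Z|}\right)^u \leq 3^{-u}.$$
The sum of these bounds is less than $1$.
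\enp

For each type $I$, apply Claim \ref{c:perm} to every coset of $H_I$ in $\Gamma_0$, and assign different indices $j$ to the different $b \in B$ of type $I$. We obtain for each $b \in B$ a permutation of $\Gamma_0$ of the form $g \mapsto g\,h_b(g)$, where $h_b(g) \in H_{I(b)}$. Lift it to $V_s$ by
$$\pi_b(g,\omega)=(g,\omega)\,h_b(g).$$
By Claim \ref{c:orbits}(i), the maps $\pi_b$ with $I(b)=I$ permute each $H_I$-orbit in $V_s$, and they have the property of Claim \ref{c:perm} on it. For $v \in U \subset V_s$ let
$$B_U(v)=\{b \in B : \pi_b(v) \in U \text{ or } \pi_b^{-1}(v) \in U\}.$$

\begin{proposition}
\label{p:thin}
If $|U| \leq \eps|V_s|$, then $B_U(v)$ is thin for at least $\frac{3}{4}|U|$ of the elements $v \in U$.
\end{proposition}

\noindent
{\bf Proof.} The value $P_I1_U(v)$ is the density of $U$ in the orbit $vH_I$. Let
$$\cf(v)=\{\emptyset \neq I \subset [m] : P_I1_U(v)>\eta\}.$$
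If $I \cap J=\emptyset$, then by Proposition \ref{p:angle}
$$\eta^2\,|\{v : I,J \in \cf(v)\}| \leq \sum_{v \in V_s} P_I1_U(v)\,P_J1_U(v) \leq \frac{|U|^2}{|V_s|}+\eps|U| \leq 2\eps|U|.$$
There are at most $4^m$ pairs $(I,J)$. Hence $\cf(v)$ is intersecting for all but at most $|U|/8$ elements $v$.

We next count the pairs $(v,b)$ with $v \in U$, $b \in B_U(v)$ and $I(b) \notin \cf(v)$. Fix the type $I=I(b)$. Then $v$ lies in an $H_I$-orbit $O$ with $|U \cap O| \leq \eta|O|$, and by Claim \ref{c:perm} such an orbit contributes at most $4|U \cap O|$ pairs. The total number of pairs is thus at most $2^{m+2}|U|$. It follows that at most $|U|/8$ elements $v$ occur in more than $2^{m+5}$ pairs. For each of the remaining $v \in U$, the family $\cf(v)$ shows that $B_U(v)$ is thin.
\enp

\subsection{The Complex}

Let $A_i=\{i\} \times V_s \times \ZZ_{\ell}$ for $i=0,1$. The vertices of $Y_s$ are the elements of $A_0 \cup A_1$, together with the pairs $(c,O)$ where $c \in C$ and $O$ is an $H_{\chi(c)}$-orbit in $V_s$. For each $v \in V_s$, each $y \in \ZZ_{\ell}$ and each facet $\{b\} \cup \tau$ of $L$, where $b \in B$ and $\tau \subset C$, the complex $Y_s$ has the facet
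\begin{equation}
\label{e:facet}
\big\{(0,v,y),\ (1,\pi_b(v),y+b)\big\} \cup \big\{(c,vH_{\chi(c)}) : c \in \tau\big\}.
\end{equation}
Thus $Y_s$ is a balanced $n$-complex, and $f_n(Y_s)=\ell f_{n-1}(L)|V_s|$.

If $c \in \tau$, then $\chi(c) \in I(b)$, so that $H_{I(b)} \subset H_{\chi(c)}$ and $\pi_b(v)H_{\chi(c)}=vH_{\chi(c)}$. It follows that the link of every vertex $(i,v,y)$ is isomorphic to $L$. The isomorphism is given by $c \mapsto (c,vH_{\chi(c)})$ and
$$
b \mapsto \left\{
\begin{array}{ll}
(1,\pi_b(v),y+b) & i=0, \\
(0,\pi_b^{-1}(v),y-b) & i=1.
\end{array}
\right.
$$
Each ridge contains a vertex of $A_0 \cup A_1$, so $Y_s$ is $k$-regular. A vertex $(c,O)$ lies in at most $\ell f_{n-1}(L)|H_{\chi(c)}|$ facets, so the degrees are bounded independently of $s$.

Moreover, $\{Y_s\}_{s \geq 1}$ is a tower over $Y_0$. On an edge from $A_0$ to $A_1$ the required element of $\Gamma$ is $h_b(g)$, where $b$ is determined by the last coordinates. On all other edges it is provided by Claim \ref{c:tower}, if we regard points of $V_s$ as orbits of the trivial group $H_{[m]}$. Strong explicitness follows from (\ref{e:lifts}).

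\medskip\noindent
{\bf Proof of Theorem \ref{t:bdd}(i).} Let $S \subset Y_s(n)$ satisfy $|S| \leq \eps|V_s|/2$. Let $U$ be the set of $v \in V_s$ such that some vertex $(i,v,y)$ lies in a member of $S$. Then
$$|U| \leq 2|S| \leq \eps|V_s| \qquad \text{and} \qquad |S| \leq \ell f_{n-1}(L)|U|.$$
For each $v \in U$ such that $B_U(v)$ is thin, choose a vertex $x=(i,v,y)$ in a member of $S$. The members of $S$ that contain $x$ correspond to a nonempty set $S_x$ of facets of $L$, and $B(S_x) \subset B_U(v)$. By Claim \ref{c:thin}, $S_x$ is not a core. Hence $x$ lies in a ridge that is free for $S$. A ridge has at most two vertices in $A_0 \cup A_1$, so by Proposition \ref{p:thin} the number of free ridges is at least
$$\frac{3}{8}|U| \geq \frac{3|S|}{8\ell f_{n-1}(L)}.$$
We may therefore take $\mu=\eps/(2\ell f_{n-1}(L))$.
\enp

\noindent
{\bf Proof of Theorem \ref{t:bdd}(ii).} We decode alternately at $A_1$ and at $A_0$, following Z\'emor \cite{Z}. Call a chain $\phi \in C_{n-1}(L;\FF_2)$ thin if $B(\supp(\phi))$ is thin. By Claim \ref{c:thin}, a chain of $L$ has at most one expression as the sum of a cycle and a thin chain. The stars of the vertices of $A_i$ partition $Y_s(n)$. In round $j=1,2,\ldots$, consider each $x \in A_{j \bmod 2}$, and view the restriction of the current word to the star of $x$ as a chain of $L$. If this chain is the sum of a cycle and a thin chain, replace it by the cycle. Otherwise leave it unchanged. The transmitted cycle restricts to a cycle of $L$, so a thin error in a star is removed.

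For $j \geq 0$, let $U_j$ be the set of $v$ such that the star of some vertex $(j \bmod 2,v,y)$ contains an error after $j$ rounds. Then $|U_0| \leq \eps|V_s|/2$. We show by induction that $|U_{j+1}| \leq |U_j|/2$. This is clear if $U_j=\emptyset$. Otherwise, if it fails, choose $U' \subset U_{j+1}$ with $|U_j|/2<|U'| \leq |U_j|$, and put $U=U_j \cup U'$. Then $|U| \leq \eps|V_s|$ and $|U'|>|U|/3$. For each $v \in U'$, round $j+1$ met an error that is not thin in the star of some vertex over $v$. The vertices of $B$ in this error belong to $B_U(v)$, by the definition of $U_j$. Thus $B_U(v)$ is not thin for any $v \in U'$, contradicting Proposition \ref{p:thin}.

After the first two rounds, a star needs to be examined only if one of its facets was changed in the preceding round. Round $j$ changes $O(|U_{j-1}|)$ facets, so the total running time is linear.
\enp

\section{Subcomplexes of the Simplex}
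\label{s:simplex}

We now pass from a tower to a complex whose number of vertices is about the $n$-th root of its number of ridges. On the base we identify vertices by a coloring that separates ridges, an idea used by Newman \cite{Ne} to preserve torsion in homology. On the fibers we use linear projections. Call a map from the vertices of a pure complex to a set {\it faithful} if it is injective on each facet, and distinct ridges have distinct images. A faithful map induces an isomorphism between the facet-ridge incidence graphs of the complex and of its image. It therefore preserves $f_n$ and $\kappa$.

\begin{proposition}
\label{p:embed}
For each $n \geq 2$ there is an $0<a=a(n)<1$ with the following property. Let $\{Y_s\}$ be a tower over a balanced $n$-complex $Y$, and let $M$ be an integer such that
\begin{equation}
\label{e:sparse}
f_{n-1}(Y) \leq aM^n \quad \text{and all degrees in $Y$ are at most } aM.
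\end{equation}
Then $Y$ has a pure subcomplex $Y'$ with $f_n(Y') \geq f_n(Y)/2$, whose preimage $Y'_s \subset Y_s$ admits a faithful map to $[M] \times R_s^m$ for every $s \geq 1$.
\end{proposition}

\noindent
{\bf Proof.} Choose $\psi:Y(0) \rightarrow [M]$ uniformly at random. Call a facet bad if $\psi$ is not injective on it, or if one of its ridges has the same image as another ridge of $Y$. The first event has probability at most $n^2/M \leq n^2a$. For the second, fix a ridge $\tau$ and let $1 \leq j \leq n$. By (\ref{e:sparse}), at most $2^naM^j$ ridges $\tau'$ satisfy $|\tau' \setminus \tau|=j$, and for each of them $\psi(\tau')=\psi(\tau)$ has probability at most $(n/M)^j$. Hence for small enough $a=a(n)$, each facet is bad with probability at most $1/2$. Fix a $\psi$ for which at most half of the facets are bad, and let $Y'$ be generated by the others.

Let $u_1,\ldots,u_n$ be the unit row vectors in $R_s^n$, and let $u_0=u_1+\cdots+u_n$. Any $n$ of these $n+1$ vectors form a basis. Writing $i(x) \in \{0,\ldots,n\}$ for the class of $x$, define
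$$\Psi(x,\omega)=\big(\psi(x),\,u_{i(x)}\omega\big) \in [M] \times R_s^m.$$
This map is injective on each facet of $Y'_s$. Consider the image of a ridge $\{(y,\omega\gamma_{xy}) : y \in \tau\}$ of $Y'_s$. Its first coordinates determine $\tau$, and they determine which point comes from which $y \in \tau$. Multiplying the second coordinates by the matrices $\gamma_{xy}^{-1}$, we recover the $n$ vectors $u_{i(y)}\omega$, and hence $\omega$. Thus $\Psi$ is faithful.
\enp

\begin{corollary}
\label{c:dense}
Fix $\Gamma$, integers $K,M_0 \geq 1$ and a real $\nu>0$. Suppose that for every integer $M_0 \leq M<q^mM_0$ there is a tower $\{Y_s\}$ over a balanced $n$-complex $Y$ such that (\ref{e:sparse}) holds, and
\begin{equation}
\label{e:need}
f_n(Y) \geq 2^{n+2}KM^n, \qquad \kappa(Y_s) \geq \nu M^n|\Omega_s| \quad \text{for all } s \geq 1.
\end{equation}
Then there is a strongly explicit family $\Delta_{N-1}^{(n-1)} \subset X_N \subset \Delta_{N-1}^{(n)}$, $N \geq q^mM_0$, with $f_n(X_N)=K\binom{N}{n}$ and $\kappa(X_N) \geq 2^{-n-1}\nu N^n$.
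\end{corollary}

\noindent
{\bf Proof.} Choose $s \geq 1$ such that $M_0 \leq N/q^{ms}<q^mM_0$, and let $M=\lfloor N/q^{ms} \rfloor$. Then $N/2 \leq Mq^{ms} \leq N$, so $M^n|\Omega_s| \geq 2^{-n-1}N^n$ by (\ref{e:omega}). Using base $q$ expansions, regard $[M] \times R_s^m$ as a subset of $[N]$. The complex $\Psi(Y'_s)$ has at least $\frac{1}{2}f_n(Y)|\Omega_s| \geq KN^n$ facets, and each of its cores has size at least $2^{-n-1}\nu N^n$.

Index these facets by the pairs $(\sigma,\omega) \in Y'(n) \times \Omega_s$, taking for $x$ in (\ref{e:lifts}) the vertex of class $0$. Order them first by $\sigma$, then by $\omega$ modulo $t-1$, and then by the remaining coefficients of $\omega$ in powers of $t-1$. Let $X_N$ be the union of $\Delta_{N-1}^{(n-1)}$ with the first $K\binom{N}{n}$ facets.

Only finitely many values of $M$ occur, so all of $Y'$, $\psi$ and the $\gamma_{xy}$ can be stored in one finite table. Given a ridge, the proof of Proposition \ref{p:embed} finds its preimage in $Y'_s$, or shows that there is none, with a bounded number of operations in $R_s$. The facets containing it are then given by (\ref{e:lifts}), and their positions in the order can be read from their coefficients. This takes time polynomial in $s=O(\log N)$.
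\enp

\noindent
For the rest of the paper let
\begin{equation}
\label{e:k}
k=\left\lceil 2^{n+4}(n+1)K/a \right\rceil.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{t:main}.} Take the $k$-regular complex $Y_0$ of Section \ref{s:bdd}, with its tower. Given $M$, let $Y$ be the disjoint union of $\lfloor aM^n/f_{n-1}(Y_0) \rfloor$ copies of $Y_0$, and take the same number of copies of the tower. If $M_0$ is large and $M \geq M_0$, then (\ref{e:sparse}) holds and
$$f_n(Y)=\frac{k}{n+1}f_{n-1}(Y) \geq \frac{kaM^n}{2(n+1)} \geq 2^{n+2}KM^n.$$
By Theorem \ref{t:bdd}(i), every core at level $s$ has more than $\mu f_n(Y_0)|\Omega_s|$ facets. Corollary \ref{c:dense} therefore applies with $\nu=\mu(q^mM_0)^{-n}$.
\enp

\section{Minimal Cycles in Dimension $n \geq 3$}
\label{s:opt}

In this section we prove Theorem \ref{t:opt}. The upper bound is the averaging argument given in \cite{DGK} for $n=2$. For the lower bound we take a tower over a sparse subcomplex of a blown-up coset complex.

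\subsection{The Upper Bound}

Let $X \subset \Delta_{N-1}^{(n)}$ have $K\binom{N}{n}$ facets, and let $u=\lceil N/K \rceil>n$. The average number of facets of $X$ inside a $u$-subset of $[N]$ is
$$K\binom{N}{n}\binom{u}{n+1}\binom{N}{n+1}^{-1}=\frac{Ku}{N-n}\binom{u-1}{n}>\binom{u-1}{n}.$$
On the simplex with $u$ vertices, the boundary map $\partial_n$ has rank $\binom{u-1}{n}$. Hence
$$\dist(X) \leq \binom{u-1}{n}+1 \leq \frac{1}{n!}\left(\frac{N}{K}\right)^n+1.$$

\subsection{Counting Cores}

For a real array $\mathbf{a}=(a_{ijl})$, let $\|\mathbf{a}\|_2$ be its Euclidean norm. Let $\|\mathbf{a}\|_{\rm op}$ be the largest operator norm of the three matrices obtained by using one index for the rows and the other two for the columns. Let
$$\Theta_h(\mathbf{a})=\max \sum_{i,j,l} a_{ijl}\,x_iy_jz_l,$$
where $x,y,z$ range over the vectors with entries in $[-1,1]$ and Euclidean norm at most $\sqrt{h}$. The following inequality is a consequence of Theorem 3.2 in \cite{AL}, applied to random signs.

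\begin{theorem}[Adamczak-Lata\l a]
\label{t:al}
There is an absolute constant $\alpha_0 \geq 1$ such that for independent uniform signs $\xi_i,\xi'_j,\xi''_l$ and all $h \geq 2$,
$$\Big(\EE\,\Big|\sum_{i,j,l} a_{ijl}\,\xi_i\xi'_j\xi''_l\Big|^h\Big)^{1/h} \leq \alpha_0\Big(\sqrt{h}\,\|\mathbf{a}\|_2+h\,\|\mathbf{a}\|_{\rm op}+\Theta_h(\mathbf{a})\Big).$$
\end{theorem}

\noindent
Let $\Lambda$ be a balanced $2$-complex. Its edges are of three kinds, according to the classes of their ends. Let $i,j,l$ range over the edges of the three kinds, and put $a_{ijl}=1$ if they bound a triangle of $\Lambda$, and $a_{ijl}=0$ otherwise. Write $\Theta_h(\Lambda)=\Theta_h(\mathbf{a})$, and let $\alpha=8e\alpha_0$. The sum defining $\Theta_h(\Lambda)$ is at most the trace of a product of three nonnegative matrices of Frobenius norm at most $\sqrt h$. Therefore
\begin{equation}
\label{e:trace}
\Theta_h(\Lambda) \leq h^{3/2}.
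\end{equation}

\begin{proposition}
\label{p:count}
If each edge of $\Lambda$ lies in at most $D$ triangles, then the number of cores of size $h \geq 2$ in $\Lambda$ is at most
$$\alpha^h\left(\sqrt{\frac{f_2(\Lambda)}{h}}+\sqrt{D}+\frac{\Theta_h(\Lambda)}{h}\right)^h.$$
\end{proposition}

\noindent
{\bf Proof.} Assign to the edges independent variables $\zeta_i$, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $\EE\zeta_i=0$, while all higher moments of $\zeta_i$ are at least $1$. Let $\Phi(\zeta)=\sum a_{ijl}\zeta_i\zeta_j\zeta_l$. Every term in the expansion of $\EE\,\Phi(\zeta)^h$ is nonnegative, and each core of size $h$ contributes $h!$ terms that are at least $1$. The number of such cores is thus at most $(e/h)^h\,\EE|\Phi(\zeta)|^h$.

The function $|\Phi|^h$ is convex in each variable separately, and each $\zeta_i$ has mean zero and values in $[-2,2]$. So replacing the $\zeta_i$ one at a time by uniform elements of $\{-2,2\}$ does not decrease the expectation. It follows that $\EE|\Phi(\zeta)|^h \leq 8^h\,\EE|\Phi(\xi)|^h$ for uniform signs $\xi$. Now apply Theorem \ref{t:al}. We have $\|\mathbf{a}\|_2^2=f_2(\Lambda)$. In each of the three matrices the rows have disjoint supports of size at most $D$, so $\|\mathbf{a}\|_{\rm op} \leq \sqrt{D}$.
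\enp

\subsection{The Lower Bound}

Let $n \geq 3$, let $k$ be given by (\ref{e:k}), and put
$$\beta=\frac{1}{8\alpha k}, \qquad \eps=\frac{\beta^2}{(2n)^n}.$$
We use the setting of Section \ref{s:group} with $m=n+1$, and with $q$ so large that the bound in Proposition \ref{p:angle} is at most $\eps$. Since $\Gamma$ is infinite, we may then choose $r$ so that
\begin{equation}
\label{e:r}
|\Gamma_0| \geq q\,\big(n|H_1|/a\big)^n.
\end{equation}
Let $T$ be a large integer. All asymptotic notation below refers to $T \rightarrow \infty$ with the other parameters fixed.

Let $Q_s$ be the balanced $n$-complex with the facets
$$\{(i,vH_i,j_i) : i \in [m]\}, \qquad v \in V_s, \quad (j_1,\ldots,j_m) \in [T]^m.$$
By Claim \ref{c:orbits}(i), two facets have the same vertices in all classes $i \in I \neq \emptyset$ exactly when their elements $v$ lie in one $H_I$-orbit and their indices $j_i$ agree for $i \in I$. So the facets correspond bijectively to $V_s \times [T]^m$, and the number of facets containing a simplex depends only on the classes of its vertices. In particular $Q_s$ is $D$-regular, where $D=qT$. By Claim \ref{c:tower}, $\{Q_s\}_{s \geq 1}$ is a tower over $Q_0$.

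Choose a uniformly random facet of $Q_s$, and let $\EE_I$ denote the conditional expectation given its vertices in the classes $i \in I$. This operator is the tensor product of $P_I$ with a conditional expectation on the product space $[T]^m$. Hence
\begin{equation}
\label{e:cond}
\|\EE_I\EE_J-\EE_{I \cap J}\| \leq \eps.
\end{equation}
The same inequality holds in the link of any simplex $\tau$. To see this, add the classes of $\tau$ to $I$ and $J$, and restrict (\ref{e:cond}) to functions supported on the facets that contain $\tau$.

For an $(n-3)$-simplex $\tau$ let $w(\tau)=f_2(\lk(Q_s,\tau))/D$. This is the number of edges of each kind in the link. It is of order $T^2$, and it equals the value of $w$ on the image of $\tau$ in $Q_0$.

\begin{claim}
\label{c:theta}
Let $\tau \in Q_0(n-3)$, $\Lambda=\lk(Q_0,\tau)$ and $h \leq \beta^2w(\tau)$. Then $\Theta_h(\Lambda) \leq 2\beta Dh$.
\end{claim}

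\noindent
{\bf Proof.} Number the classes of $\Lambda$ by $1,2,3$, and let $\delta=h/w(\tau)$. View vectors $x,y,z$ in the definition of $\Theta_h$ as functions of a random triangle, depending on its edges of kinds $12$, $23$ and $13$ respectively. Their second and fourth moments are at most $\delta$. By the Cauchy-Schwarz inequality and two applications of (\ref{e:cond}),
\begin{equation*}
\begin{split}
\|\EE_{23}(xz)\|^2 &\leq \langle \EE_{23}x^2,\EE_{23}z^2 \rangle=\langle \EE_{23}\EE_{12}x^2,z^2 \rangle \\
&\leq \langle \EE_{2}x^2,\EE_{13}z^2 \rangle+\eps\delta \leq \delta^2+2\eps\delta \leq 4\beta^2\delta.
\end{split}
\end{equation*}
Therefore $\EE(xyz)=\langle y,\EE_{23}(xz) \rangle \leq 2\beta\delta$. Multiplying by $f_2(\Lambda)=Dw(\tau)$ gives the claim.
\enp

\begin{proposition}
\label{p:base}
If $T$ is sufficiently large, then $Q_0$ has a pure $n$-dimensional subcomplex $Y$ such that
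$$f_n(Y) \geq \frac{k}{2(n+1)}f_{n-1}(Q_0),$$
and such that for all $\tau \in Y(n-3)$, every core of $\lk(Y,\tau)$ has more than $\beta^2w(\tau)$ triangles.
\end{proposition}

\noindent
{\bf Proof.} Choose $c \geq 1$, independent of $T$, such that for every $\tau \in Q_0(n-3)$, both $w(\tau)/(\beta^2D)$ and the number of vertices of $\lk(Q_0,\tau)$ are at most $cT$. Fix an integer $g \geq \max\{4n,(18\alpha kc)^2\}$.

Select each facet of $Q_0$ independently with probability $p=k/D$. The expected number of selected facets is $\frac{k}{n+1}f_{n-1}(Q_0)$, which is of order $T^n$. The selected facets containing a given $(n-2)$-simplex form a graph in its link. Discard every facet that lies on a cycle of length less than $g$ in one of these graphs, and let $Y$ be generated by the remaining selected facets. There are $O(T^{n-1})$ such graphs. Each has $O(T)$ vertices, and so has $O(1)$ short cycles in expectation. Thus the bound on $f_n(Y)$ holds with probability $1-o(1)$.

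Fix $\tau \in Q_0(n-3)$, and let $\Lambda=\lk(Q_0,\tau)$ and $w=w(\tau)$. We estimate the probability $p_h$ that $\lk(Y,\tau)$ has a core of size $h$, in two ranges.
\begin{enumerate}
\item
$cT<h \leq \beta^2w$. \\
Here $w/(hD) \leq \beta^2$, and $D^{-1/2} \leq \beta$ for large $T$. By Proposition \ref{p:count} and Claim \ref{c:theta},
$$p_h \leq (\alpha k)^h\left(\sqrt{\frac{w}{hD}}+\frac{1}{\sqrt{D}}+2\beta\right)^h \leq (4\alpha k\beta)^h=2^{-h}.$$

\item
$h \leq cT$. \\
In a core of $\lk(Y,\tau)$, the link of each vertex is a graph of minimal degree at least $2$, and so contains a cycle. Hence each vertex lies in at least $g$ triangles of the core. It follows that $h \geq g$, and that the core has at most $3h/g$ vertices. Let $x=h/(cT) \leq 1$. The number of vertex sets of size at most $3h/g$ in $\Lambda$ is at most
$$\left(\frac{ecTg}{3h}\right)^{3h/g} \leq \left(\frac{g}{x}\right)^{3h/g}.$$
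Each such set spans at most $(h/g)^3$ triangles, and each edge lies in at most $h$ of them. By Proposition \ref{p:count} and (\ref{e:trace}), it spans at most
$$\alpha^h\big(hg^{-3/2}+2\sqrt{h}\big)^h \leq \left(\frac{3\alpha h}{\sqrt{g}}\right)^h$$
cores of size $h$. Now $ph \leq kcx$, $g^{3/g} \leq 3$ and $x^{1-3/g} \leq \sqrt{x}$. Therefore
$$p_h \leq \left(\Big(\frac{g}{x}\Big)^{3/g}\,\frac{3\alpha kcx}{\sqrt{g}}\right)^h \leq \left(\frac{\sqrt{x}}{2}\right)^h.$$
\end{enumerate}
Thus $p_h \leq 2^{-h}$ in both ranges, and $p_h \leq 2^{-h}T^{-g/4} \leq 2^{-h}T^{-n}$ when $h \leq \sqrt{T}$. It follows that $\sum_{h \leq \beta^2w}p_h=O(T^{-n})$. As there are $O(T^{n-2})$ simplices $\tau$, the second property also holds with probability $1-o(1)$.
\enp

\noindent
Fix such a $Y$, and let $Y_s$ be its preimage in $Q_s$. These complexes form a tower over $Y$. Since $n \geq 3$, an $(n-3)$-simplex is nonempty. So the second property in Proposition \ref{p:base} holds in every $Y_s$.

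\begin{proposition}
\label{p:global}
For all $s \geq 1$,
$$\kappa(Y_s) \geq \frac{(2n)^{-n^2}\beta^n}{n+1}\,f_{n-1}(Q_0)\,|\Omega_s|.$$
\end{proposition}

\noindent
{\bf Proof.} Let $S$ be a core of $Y_s$. Let $\tau$ be a possibly empty simplex that lies in a member of $S$, and suppose that $j=n+1-|\tau| \geq 3$. Then $S_{\tau}=\{\sigma \setminus \tau : \tau \subset \sigma \in S\}$ is a core of $\lk(Y_s,\tau)$. Call a vertex of $\lk(Q_s,\tau)$ {\it used} if it lies in a member of $S_{\tau}$. Let $b=b(\tau)>0$ be the largest fraction of used vertices in a class of $\lk(Q_s,\tau)$. For a random facet of this link and two distinct classes $i,i'$, inequality (\ref{e:cond}) gives
\begin{equation}
\label{e:mix}
\Pr[\,\text{the vertices in classes $i$ and $i'$ are both used}\,] \leq b^2+\eps b.
\end{equation}
We show by induction on $j$ that
\begin{equation}
\label{e:b}
b(\tau) \geq \frac{\beta}{(2n)^{j-2}}.
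\end{equation}

Let $j=3$, and let $u$ be the number of edges covered by $S_{\tau}$. By (\ref{e:mix}), $u \leq 3(b^2+\eps)w(\tau)$. The set $S_{\tau}$ contains a core of size at most $u$. Indeed, if $|S_{\tau}|>u$, then the boundaries of any $u$ of its triangles lie in a proper subspace of $\FF_2^u$, so some of these triangles form a cycle. Hence $\beta^2<3(b^2+\eps)$. Since $\eps \leq \beta^2/12$, this gives $b>\beta/2$.

Let $j>3$ and $b'=\beta/(2n)^{j-3}$. Let $i$ be a class in which the fraction of used vertices is $b$. For each used vertex $x$ of class $i$ we have $b(\tau \cup \{x\}) \geq b'$. So there is a class $i' \neq i$ such that a random facet through $x$ has a used vertex in class $i'$ with probability at least $b'$. Averaging over $x$ and summing (\ref{e:mix}) over $i'$, we get $bb' \leq n(b^2+\eps b)$. Hence $b \geq b'/n-\eps \geq b'/(2n)$, which proves (\ref{e:b}).

Let $\theta(\tau)$ be the fraction of the facets of $\lk(Q_s,\tau)$ that belong to $S_{\tau}$. If $j=3$, then $\theta(\tau) \geq \beta^2/D$. If $j>3$, then $\theta(\tau) \geq b(\tau)\min_x \theta(\tau \cup \{x\})$, where $x$ ranges over the used vertices. Applying this inequality for $j=4,\ldots,n+1$ and using (\ref{e:b}), we obtain
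$$|S|=\theta(\emptyset)f_n(Q_s) \geq (2n)^{-n^2}\beta^n\,\frac{f_n(Q_s)}{D}.$$
Finally, $f_n(Q_s)/D=f_{n-1}(Q_0)|\Omega_s|/(n+1)$.
\enp

\noindent
{\bf Proof of the lower bound in Theorem \ref{t:opt}.} Given a large $M$, let $T$ be the largest integer such that
$$f_{n-1}(Q_0)=\frac{(n+1)|\Gamma_0|T^n}{q} \leq aM^n.$$
The degrees in $Q_0$ are at most $n|H_1|T$, and this is at most $aM$ by (\ref{e:r}). If $M_0$ is large and $M \geq M_0$, then $f_{n-1}(Q_0) \geq aM^n/2$, and Proposition \ref{p:base} applies. The resulting $Y$ satisfies (\ref{e:sparse}). By (\ref{e:k}) and Proposition \ref{p:global}, it satisfies (\ref{e:need}) with
$$\nu=\frac{a\,(2n)^{-n^2}}{2(n+1)(8\alpha k)^n}.$$
The ratio $k/K$ is bounded in terms of $n$ alone. Corollary \ref{c:dense} therefore gives a strongly explicit family with $\kappa(X_N) \geq c_n(N/K)^n$.
\enp

\section{Concluding Remarks}
\label{s:conc}

We have constructed explicit good homological codes in every dimension $n \geq 2$, with rate arbitrarily close to $1$. The following questions are not settled by our methods.
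\begin{itemize}
\item
The upper bound of Theorem \ref{t:opt} also holds for $n=2$, where it gives $\lambda(2,K)=O(K^{-2})$. The constant obtained in Theorem \ref{t:main} is much smaller. The proof of Theorem \ref{t:opt} relies on two-dimensional links of bounded size, and a $2$-complex has none. Is there an explicit family of $2$-complexes for which $1/\lambda$ is polynomial in $K$?

\item
Throughout, $K$ is fixed and $N$ is very large in terms of $K$. Can one construct explicit $2$-complexes with $N^{2+\alpha}$ triangles, $0<\alpha<1/2$, whose distance is a positive power of $N$, as in \cite{DGK}?

\item
Our towers are algebraic, but their bases depend on a finite search. Can good homological codes of high rate be carried by complexes with a facet-transitive group of automorphisms?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AL}
R. Adamczak and R. Lata\l a, Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 48} (2012); arXiv:1007.1431.

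\bibitem{AC}
N. Alon and M. Capalbo, Explicit unique-neighbor expanders, {\it Proc. FOCS} (2002), 73--79.

\bibitem{AHL}
N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, {\it Graphs Combin.} {\bf 18} (2002).

\bibitem{ALLM}
L. Aronshtam, N. Linial, T. \L uczak and R. Meshulam, Collapsibility and vanishing of top homology in random simplicial complexes, {\it Discrete Comput. Geom.} {\bf 49} (2013).

\bibitem{AD}
R. Asherov and I. Dinur, Bipartite unique-neighbour expanders via Ramanujan graphs, arXiv:2301.03072.

\bibitem{CRVW}
M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson, Randomness conductors and constant-degree lossless expanders, {\it Proc. STOC} (2002).

\bibitem{DD}
Y. Dikstein and I. Dinur, Agreement testing theorems on layered set systems, {\it Proc. FOCS} (2019).

\bibitem{DGK}
D. Dotterrer, L. Guth and M. Kahle, 2-complexes with large 2-girth, {\it Discrete Comput. Geom.} {\bf 59} (2018); arXiv:1509.03871.

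\bibitem{DJ}
J. Dymara and T. Januszkiewicz, Cohomology of buildings and their automorphism groups, {\it Invent. Math.} {\bf 150} (2002).

\bibitem{ES}
P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, {\it Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} {\bf 12} (1963).

\bibitem{EJ}
M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, {\it Invent. Math.} {\bf 179} (2010).

\bibitem{Go}
L. Golowich, New explicit constant-degree lossless expanders, arXiv:2306.07551.

\bibitem{HLMRZ}
J.-T. Hsieh, A. Lubotzky, S. Mohanty, A. Reiner and R. Y. Zhang, Explicit lossless vertex expanders, arXiv:2504.15087.

\bibitem{KO}
T. Kaufman and I. Oppenheim, Construction of new local spectral high dimensional expanders, {\it Proc. STOC} (2018).

\bibitem{M}
R. Meshulam, Graph codes and local systems, arXiv:1803.05643.

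\bibitem{MZ}
R. Meshulam and S. Zerbib, On Lusztig-Dupont homology of flag complexes, arXiv:1807.05297.

\bibitem{Ne}
A. Newman, Small simplicial complexes with prescribed torsion in homology, {\it Discrete Comput. Geom.} {\bf 62} (2019).

\bibitem{SS}
M. Sipser and D. Spielman, Expander codes, {\it IEEE Trans. Inform. Theory} {\bf 42} (1996).

\bibitem{Z}
G. Z\'emor, On expander codes, {\it IEEE Trans. Inform. Theory} {\bf 47} (2001).

\end{thebibliography}

\end{document}
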